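# Weakly interacting bosons on a lattice in a synthetic magnetic field: bunching and loss of spatial order at almost every flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the weak-coupling limit of the square-lattice Bose–Hubbard ground state in a uniform magnetic field, in the thermodynamic limit and at any fixed density. For every flux $\alpha$, the interaction energy is governed by a generalized Abrikosov ratio $\beta(\alpha)$. For rational $\alpha=p/q$, we prove that this is given exactly by the Gross–Pitaevskii problem on a $q\times q$ cell that underlies Bogoliubov theory. We then solve the problem for almost every $\alpha$, and find qualitatively different behavior. If the partial quotients of $\alpha$ are unbounded, then $\beta(\alpha)=2$. As the interaction tends to zero, the ground state becomes as strongly bunched as thermal light, and every Bragg peak of the density loses its weight. The proof shows that each large partial quotient produces a Landau level, uniformly in the denominator of the corresponding convergent. Together these form a Landau level of arbitrarily high dimension, in which exchange symmetry forces bunching.

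## I. INTRODUCTION

A rotating superfluid lowers its interaction energy by arranging its vortices in a crystal. At weak coupling, the gain is measured by the Abrikosov ratio of the mean square density to the square of the mean density. This equals 2 for a Gaussian random wavefunction and about 1.16 for the triangular vortex lattice. In an optical lattice, the Landau level is replaced by the Hofstadter spectrum [1], and the condensate depends on the arithmetic of the flux per plaquette $\alpha$.

Powell, Barnett, Sensarma, and Das Sarma [2] developed a Bogoliubov theory of this system for rational $\alpha=p/q$. Assuming a unit cell of $q\times q$ sites, they found superfluids with spatial order and tabulated the configurations for $\alpha=1/2$, $1/3$, $1/4$, and $1/5$. They left open the possibility of larger cells, suggested by Ref. [3], and deferred incommensurate flux to later work. Subsequent cluster mean-field and Gross–Pitaevskii studies [4,5] have also treated simple fractions. We know of no solution of the weak-coupling problem at irrational flux.

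The present work treats every real $\alpha$, starting from the many-body ground state and with no assumption about the unit cell. It confirms the condensates of Ref. [2] at leading order in the interaction, and shows that they are exceptional. For almost every flux, no state at the bottom of the spectrum has a smaller Abrikosov ratio than a Gaussian random wave.

Our analysis draws on two lines of earlier work. The first is the description of the Hofstadter spectrum as a hierarchy of Landau levels [6–9]. The semiclassical theorems fix the nearby rational flux, or require the partial quotients to be large from some point on. Neither hypothesis covers a typical $\alpha$, and our main technical step is to remove them at the bottom of the spectrum.

The second is the self-duality of the structure factor in a Landau level [10,11]. Di Fratta and Slastikov [12] and Cheng [13] combined this with linear programming bounds [14] and a Gaussian minorant due to OpenAI [15] to obtain the sharp Abrikosov constant in the plane. Section IV B applies the same idea in high dimension, where the analogous bound for point particles is known to be asymptotically sharp [16]. We derive the version that we need directly.

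Throughout, the system is uniform, at zero temperature, and described by a single-band model. The thermodynamic limit is taken before the weak-coupling limit.

### A. Outline

Section II describes the single-particle ground states. Section III reduces the many-body problem to a classical one and treats rational flux, and Section IV solves the classical problem at typical flux. Consequences and limitations are discussed in Sections V and VI. The uniform Landau-level estimate is proved in Appendices A and B.

### B. Hamiltonian

With $h=2\pi\alpha$, define the covariant shifts

$$
(X\psi)(x,y)=\psi(x+1,y),\qquad (Y\psi)(x,y)=e^{ihx}\psi(x,y+1),\qquad XY=e^{ih}YX. \tag{1}
$$

Let $T=X+X^\dagger+Y+Y^\dagger$ and $\lambda=\|T\|$. The Hamiltonian is

$$
\mathcal H=-t\sum_{ij}T_{ij}\,b_i^\dagger b_j+\frac U2\sum_j n_j(n_j-1),\qquad t,U>0, \tag{2}
$$

and the bottom of the single-particle spectrum is $-t\lambda$.

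Take any ground state of $N$ bosons in an open $L\times L$ box, and let $L\to\infty$ with $N/L^2\to\rho>0$. Choose any subsequence on which the energy per site converges to a limit $e$, and on which the pair correlation converges:

$$
g(m)=\lim\frac1{\rho^2L^2}\sum_j\langle b_j^\dagger b_{j+m}^\dagger b_{j+m}b_j\rangle. \tag{3}
$$

The weight $I(\kappa)$ of the density Bragg peak at wavevector $\kappa$ is the spatial mean of $[g(m)-1]e^{-i\kappa\cdot m}$.

The magnetic translations $(\mathcal T_a\psi)(x,y)=e^{iha_xy}\psi(x+a_x,y+a_y)$ commute with $X$ and $Y$. By a *ground field* we mean a random solution of $T\psi=\lambda\psi$ on $\mathbb Z^2$, with $\mathbb E|\psi(0)|^2=1$, whose law is invariant under the $\mathcal T_a$ and under global phase rotations. Define

$$
\beta(\alpha)=\inf_{\text{ground fields}}\mathbb E|\psi(0)|^4. \tag{4}
$$

### C. Results

**Result 1 (every flux).** For all $\alpha$ and $\rho$, one has $1\le\beta(\alpha)\le2$ and, as $U\to0$,

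$$
e=-t\lambda\rho+\tfrac12\beta(\alpha)U\rho^2+o(U),\qquad g(0)\to\beta(\alpha). \tag{5}
$$

For $\alpha=p/q$, every ground field has period $q$ in both directions, and $\beta(p/q)\le2q/(q+1)$.

**Result 2 (typical flux).** For every $k\ge1$ and $\delta>0$ there is an $A$ with the following property. If the continued fraction of $\alpha$ has at least $k$ partial quotients exceeding $A$, then

$$
\beta(\alpha)\ge B_k-\delta,\qquad B_k=\frac{(2k+3)^2}{2(k^2+6k+7)}\ge2-\frac6k. \tag{6}
$$

In particular, $\beta(\alpha)=2$ whenever the partial quotients are unbounded, and hence for almost every $\alpha$.

**Result 3 (loss of spatial order).** If the partial quotients of $\alpha$ are unbounded, then $\sup_\kappa I(\kappa)\to0$ as $U\to0$.

## II. SINGLE-PARTICLE GROUND STATES

### A. Magnetic symmetry

Consider the $C^*$-algebra generated by two unitaries obeying $XY=e^{ih}YX$. Its action on $\ell^2(\mathbb Z^2)$ is faithful, so $\|T\|\le\lambda$ in every representation. A state $\omega$ on this algebra is a *single-particle ground state* if $\omega(T)=\lambda$. The automorphism $X\to Y$, $Y\to X^\dagger$ preserves $T$, so each such state has a *dual*, which is also a ground state.

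A ground field determines a ground state through

$$
\mathbb E\big[(B\psi)(0)^*\,(A\psi)(0)\big]=\omega(B^\dagger A). \tag{7}
$$

Conversely, given $\omega$, the complex Gaussian field with this covariance is a ground field. Its fourth moment is 2, so $\beta\le2$. The bound $\beta\ge1$ is the Cauchy–Schwarz inequality.

For any monomial $W$ in $X^{\pm1}$ and $Y^{\pm1}$, translation invariance implies that the families $(WA\psi)(0)$ and $(A\psi)(0)$, indexed by $A$, have the same joint law.

### B. Positivity

Let $\Omega$ be the cyclic vector of a ground state $\omega$, so that $T\Omega=\lambda\Omega$. Write $Y=e^{i\theta}$. Let $\mu_n$ be the distribution of $\theta$ in $X^n\Omega$, which is a translate of $\mu=\mu_0$. Applying Cauchy–Schwarz on the spectral subspaces of $Y$ gives

$$
\operatorname{Re}\omega(X)\le\int\sqrt{d\mu\,d\mu_1}.
$$

The right side is attained, with the same value of $\omega(Y)$, by the vector $\sqrt{d\mu/d\tilde\mu}$ in $L^2(\tilde\mu)$. Here $\tilde\mu=\sum_n2^{-|n|}\mu_n$, and $X$ acts as the unitary shift by $h$.

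Since $\omega$ maximizes $T$, the inequality is an equality and this nonnegative vector is an eigenvector. The eigenvalue equation makes its support shift invariant, so all the $\mu_n$ are equivalent. Equality in Cauchy–Schwarz then gives $X\Omega=\sqrt{d\mu_1/d\mu}\;\Omega$.

We may therefore work in $L^2(\mu)$, with $\Omega=1$ and

$$
(X^n\chi)(\theta)=\phi_n(\theta)\chi(\theta+nh),\qquad \phi_n=\sqrt{d\mu_n/d\mu}>0.
$$

In particular $X^{\pm1}$ preserves positivity, and

$$
\phi_{n+1}+\phi_{n-1}+2\cos(\theta+nh)\phi_n=\lambda\phi_n, \tag{8}
$$

$$
\int f(\theta+nh)\,\phi_n^2\,d\mu=\int f\,d\mu. \tag{9}
$$

Equation (8) is Harper's equation.

### C. Landau levels

Consider any sequence of fluxes $\alpha$, reduced fractions $p/q$, and ground states $\omega$ for which

$$
0<\eta\equiv q\,|q\alpha-p|\to0,
$$

with no restriction on $q$. Set $\epsilon=\sqrt{2\pi\eta}$. We prove in the Appendices that

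$$
\|(X^q-1)\Omega\|+\|(Y^q-1)\Omega\|=O(\epsilon), \tag{10}
$$

and that, for integers $j$ with $j\epsilon\to y$,

$$
\omega(X^{qj})\to e^{-y^2/4},\qquad \omega(Y^{qj})\to e^{-y^2/4}. \tag{11}
$$

Since $X^qY^q=e^{\pm i\epsilon^2}Y^qX^q$, this says that the shifts by $q$ sites behave as those of a particle in the lowest Landau level.

For fixed $q$ this is the familiar semiclassical picture. Uniformity in $q$ is essential here, because a typical $\alpha$ has no approximants much closer than $q^{-2}$, whereas the lowest band at $p/q$ can be exponentially narrow.

## III. MEAN-FIELD THEORY

### A. Weak-coupling limit

Let $\psi$ be a ground field with finite fourth moment. By the ergodic theorem, the spatial means $\bar n$ of $|\psi|^2$ and $\bar n_2$ of $|\psi|^4$ exist almost surely. Since $\mathbb E\bar n^2\ge1$, some realization has $\bar n>0$ and $\bar n_2\le\bar n^2\,\mathbb E|\psi(0)|^4$.

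Place all $N$ bosons in the normalized restriction of this realization to the box. The boundary costs an energy $o(L^2)$, so

$$
e\le-t\lambda\rho+\tfrac12\beta U\rho^2. \tag{12}
$$

The operator $\lambda-T$ is nonnegative. Hence $g(0)\le\beta$, and the kinetic energy per site exceeds $-t\lambda\rho$ by at most $U\rho^2$.

For the converse we use the Husimi distribution, in a standard de Finetti-type argument [17]. Take any sequence $U\to0$, with $L\to\infty$ fast enough that the limits defining $e$ and $g$ are reproduced. Extend each state by the vacuum outside the box, and average it over magnetic translations by the sites of the box. For finitely supported $f$, put $b(f)=\sum_jf_j^*b_j$ and

$$
\Gamma(f)=\big\langle e^{ib^\dagger(f)}e^{ib(f)}\big\rangle.
$$

The Husimi distribution is a random field $Z$ with characteristic functional $e^{-\|f\|^2}\Gamma(f)$. Its moments are

$$
\mathbb E|Z_j|^2=\langle n_j\rangle+1,\qquad \mathbb E|Z_j|^4=\langle n_j(n_j-1)\rangle+4\langle n_j\rangle+2.
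$$

These are bounded, so along a subsequence $Z$ converges in law to an invariant field.

Differentiating $\Gamma(f+sf')$ in $s$ gives

$$
|\Gamma(f+f')-\Gamma(f)|\le2e^{(\|f\|+\|f'\|)^2/2}\langle b^\dagger(f')b(f')\rangle^{1/2}.
$$

If $f'=(\lambda-T)f''$ with $f''$ finitely supported, the last expectation is $O(U)$, because $(\lambda-T)^2\le2\lambda(\lambda-T)$. The limiting functional therefore obeys $\Gamma(f+f')=\Gamma(f)$ for all such $f'$.

Let $\Pi_n=[(\lambda+T)/2\lambda]^n$. Then $1-\Pi_n$ is divisible by $\lambda-T$, so

$$
\Gamma(f)=\Gamma(\Pi_nf)=e^{\|\Pi_nf\|^2}\,\mathbb E\,e^{2i\operatorname{Re}\langle f,\Pi_nZ\rangle}.
$$

The integrated density of states of Harper's operator is continuous [18]. Thus $\lambda$ is not an eigenvalue of $T$ on $\ell^2(\mathbb Z^2)$, and $\|\Pi_nf\|\to0$. By Lévy's continuity theorem, $\Gamma$ is itself the characteristic functional of a random field, which we write as $\sqrt\rho\,\psi$. The limit of $Z$ is this field plus independent white noise.

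The invariance of $\Gamma$ gives $T\psi=\lambda\psi$. Second moments converge, so $\psi$ is a ground field, and Fatou's lemma gives

$$
\beta\le\mathbb E|\psi(0)|^4\le\liminf g(0)\le\limsup g(0)\le\beta.
$$

Together with Eq. (12), this proves Eq. (5). It also shows that no weight is lost in the fourth moment, so $|Z_j|^4$ is uniformly integrable. Along the subsequence, therefore,

$$
g(m)\to\mathbb E\,|\psi(0)|^2|\psi(m)|^2\quad\text{for every }m, \tag{13}
$$

where $\psi$ is a minimizer in Eq. (4).

### B. Rational flux

For $\alpha=p/q$, Chambers' relation [19] states that there is a polynomial $\Delta$ with

$$
\Delta(T)=X^q+X^{-q}+Y^q+Y^{-q},\qquad\Delta(\lambda)=4.
$$

A ground field thus has $\mathbb E|X^q\psi-\psi|^2+\mathbb E|Y^q\psi-\psi|^2=0$, and so is $q\times q$ periodic.

The periodic solutions form the $q$-dimensional space spanned by the minima of the lowest band. Hence $\beta(p/q)$ is the minimum of the cell average of $|\psi|^4$ over normalized vectors in this space. This is the weak-coupling Gross–Pitaevskii problem of Ref. [2], and larger cells play no role at this order.

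A uniformly distributed unit vector gives $\mathbb E|\psi(0)|^4=2q/(q+1)$, which completes the proof of Result 1.

## IV. TYPICAL FLUX

### A. A Landau level in $k$ complex dimensions

Fix $k$, and take a sequence of fluxes each having $k$ partial quotients that tend to infinity. The flux itself may be constant along the sequence. For each flux take a ground field $\psi$, with uniformly bounded fourth moment.

Let $p_i/q_i$, with $q_1<\dots<q_k$, be the convergents immediately preceding these partial quotients. The standard continued-fraction inequalities give $\eta_i\to0$, and $\eta_i\ge q_i/2q_j$ for $i<j$.

For $z\in\mathbb C^k$, with $z_i=(u_i+iv_i)/\sqrt2$, define

$$
W(z)=e^{i\vartheta(z)}\prod_{i=1}^kX^{q_i\lfloor u_i/\epsilon_i\rfloor}\,Y^{\pm q_i\lfloor v_i/\epsilon_i\rfloor}.
$$

Exchanging factors at scales $i<j$ produces a phase of order

$$
\frac{q_i}{q_j}\sqrt{\frac{\eta_j}{\eta_i}}\le\sqrt{2\eta_j}\to0.
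$$

The signs and the ordering phase $\vartheta$ can therefore be chosen so that the Weyl relation $W(w)W(z)=e^{i\operatorname{Im}w\cdot z^*}W(w+z)$ holds in the limit. Rounding errors are negligible by Eq. (10), which also makes $\omega(W(z))$ equicontinuous.

Every limit point of $\omega(W(z))$ is thus a regular state of $k$ oscillators. By Eq. (11), each of its $2k$ quadratures has mean zero and variance $1/2$. Every oscillator then has zero occupation, so the state is the vacuum.

Fix a site $m$, and let $W_m=X^{m_x}Y^{m_y}$, which commutes with $W(z)$ in the limit. Along a subsequence, the random variables $(W(z)\psi)(0)$ and $(W(z)W_m\psi)(0)$ converge jointly in law to fields $F(z)$ and $G(z)$. We first take rational $u_i,v_i$ and then extend by continuity in mean square. Equation (7) gives

$$
\mathbb E\,F(z')^*F(z)=\exp\big(z'^*\!\cdot z-\tfrac12|z|^2-\tfrac12|z'|^2\big), \tag{14}
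$$

and likewise for $G$.

This covariance implies that $\tilde F=e^{|z|^2/2}F$ and $\tilde G=e^{|z|^2/2}G$ are almost surely entire. By Section II A, the fields $|F|^2$, $|G|^2$, and $F^*G$ are jointly stationary on $\mathbb C^k$. Fatou's lemma gives $\mathbb E|F(0)|^4\le\liminf\mathbb E|\psi(0)|^4$. By Cauchy's formula, all derivatives of $F$ and $G$ also have finite fourth moments.

### B. Exchange sum rules

The direct and exchange correlations, with their spectral measures on $\mathbb R^{2k}$, are

$$
\begin{aligned}
\mathbb E\,|F(-z/2)|^2|G(z/2)|^2&=\int e^{i\kappa\cdot z}\,dS_{\rm d}(\kappa),\\
\mathbb E\,(FG^*)(-z/2)\,(F^*G)(z/2)&=\int e^{i\kappa\cdot z}\,dS_{\rm e}(\kappa).
\end{aligned}
$$

The measure $S_{\rm e}$ is positive, and both measures have moments of all orders. The two correlations equal $e^{-|z|^2/2}\,\Xi(z,z)$ and $e^{-|z|^2/2}\,\Xi(z,-z)$ respectively, where

$$
\Xi(z,z')=\mathbb E\big[\tilde F(-z/2)\tilde G(z/2)\,\tilde F(-z'/2)^*\tilde G(z'/2)^*\big].
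$$

This kernel is holomorphic in $z$ and antiholomorphic in $z'$, so a spherical average keeps only terms of equal degree in the two. The coefficients of $|z|^{2n}$ in the averages of $\Xi(z,z)$ and $\Xi(z,-z)$ therefore differ by the factor $(-1)^n$.

With $r=|z|^2/2$ and $s=|\kappa|^2/2$, the spherical average of $e^{r}e^{i\kappa\cdot z}$ is

$$
e^r\sum_n\frac{(-sr)^n}{n!\,(k)_n}=\sum_n\frac{L_n(s)}{(k)_n}\,r^n.
$$

Here $L_n=L_n^{(k-1)}$ is a Laguerre polynomial and $(k)_n$ is the rising factorial. Comparing coefficients gives

$$
\int L_n(s)\,dS_{\rm d}=(-1)^n\int L_n(s)\,dS_{\rm e}. \tag{15}
$$

Now consider the cubic

$$
w(s)=\frac{(s+k)(s-2k-3)^2}{4k(k^2+6k+7)}=\frac12+\frac{3(k^2+k-1)L_1(s)-6L_3(s)}{4k(k^2+6k+7)}.
$$

The first form shows that $w\ge0$ for $s\ge0$ and that $w(0)=B_k/2$. The second form and Eq. (15) give

$$
\mathbb E\,|F(0)|^2|G(0)|^2=\int w\,dS_{\rm d}+\int w\,dS_{\rm e}. \tag{16}
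$$

For $G=F$, both measures equal the spectral measure of $|F|^2$. This is positive, and has an atom of weight at least $(\mathbb E|F|^2)^2=1$ at the origin. Hence

$$
\mathbb E|F(0)|^4\ge2w(0)=B_k.
$$

A sequence of counterexamples to Eq. (6), with $A\to\infty$, would contradict this bound. Result 2 follows.

### C. Bragg peaks

Now fix $\alpha$ with unbounded partial quotients, and let $\psi$ be a minimizer, so that $\mathbb E|\psi(0)|^4=2$. Write $c(m)=\mathbb E|\psi(0)|^2|\psi(m)|^2$. We show that $c(m)\ge1$ for every $m$, and that the spatial mean of $c$ is exactly 1.

Apply Section IV A to this single field. Then $(|F(0)|,|G(0)|)$ has the law of $(|\psi(0)|,|\psi(m)|)$. By Eq. (16), the integral of $w$ against the spectral measure of $|F|^2-1$ is $1-w(0)$, and the same holds for $|G|^2-1$. Cauchy–Schwarz for the cross spectrum gives

$$
\int w\,dS_{\rm d}\ge w(0)-[1-w(0)]=B_k-1.
$$

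Since $S_{\rm e}\ge0$ and $k$ is arbitrary, Eq. (16) yields $c(m)\ge1$.

Next, conditioning $\psi$ on a translation-invariant event for its density, and then normalizing, produces another ground field. By Result 2, the conditional fourth moment given all such events is at least $2\bar n^2$. Taking expectations gives $\mathbb E\bar n^2\le1$, so $\bar n=1$ almost surely. The spatial mean of $c(m)$ is $\mathbb E\bar n^2=1$.

The function $c(m)-1$ is therefore nonnegative with mean zero. It follows that the mean of $[c(m)-1]e^{-i\kappa\cdot m}$ vanishes for every $\kappa$.

At nonzero $U$, the structure factor is the positive measure with Fourier coefficients $g(m)-1+\delta_{m0}/\rho$, and its atoms are the weights $I(\kappa)$. By Eq. (13), every sequence $U\to0$ has a subsequence along which this measure converges weakly to one without atoms. Atoms whose weights remained bounded below would accumulate, by compactness of the Brillouin zone, to an atom of the limit. This proves Result 3.

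## V. EXPERIMENTAL CONSEQUENCES

The quantity $\rho^2g(0)$ is the mean of $n_j(n_j-1)$, which is accessible with number-resolved imaging. As $U\to0$ it tends to $\rho^2$ at $\alpha=0$ and at $\alpha=1/2$, where the condensate has uniform density [2]. At almost every flux it tends to $2\rho^2$. The same factor of two appears in the interaction energy.

The function $\beta(\alpha)$ is discontinuous at every rational, since $\beta(p/q)<2$ while $\beta=2$ on a dense set.

Small values are also rare among the rationals. For given $k$ and $A$, the fluxes satisfying the hypothesis of Result 2 include an open set of full measure, and Farey fractions are equidistributed. For every $\delta>0$, the proportion of fractions with $q\le Q$ for which $\beta(p/q)>2-\delta$ therefore tends to one as $Q\to\infty$.

Our proof gives no rate of convergence in $U$. We expect the approach to the limit to be slow, since successive partial quotients act at rapidly decreasing energies. A small trap resolves only the first few convergents, and in that setting the rational theory of Ref. [2] should remain a useful description.

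## VI. DISCUSSION

We have obtained the leading interaction energy of lattice bosons in a magnetic field for every flux, in terms of $\beta(\alpha)$, and have evaluated it for almost every flux. The periodic condensates of Bogoliubov theory give the exact weak-coupling limit at rational flux. At typical flux, the density order disappears in the same limit.

The reason is that the bottom of the spectrum contains one Landau level for each large partial quotient. A ground field must be holomorphic in all of them at once, and in high dimension this is incompatible with suppressing its density fluctuations.

Three questions are not settled here. Irrationals with bounded partial quotients, such as the golden mean, are covered by Result 1, but we have not evaluated $\beta$ for them. At rational flux, we prove periodic correlations in the limit $U\to0$ but not long-range order at fixed $U$. Finally, we have not determined the phase coherence or the quasiparticle spectrum at irrational flux.

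## APPENDIX A: CHAMBERS' RELATION AWAY FROM RATIONAL FLUX

The map $Y\to Y^\dagger$ reverses the sign of $\alpha$, so we may assume that $\gamma\equiv qh-2\pi p=2\pi\eta/q$ is positive. We take $\eta$ small. An overline denotes the uniform average over $\theta$, and constants $C$ are independent of $\alpha$, $p$, $q$, and $\omega$.

### 1. Trigonometric polynomials

Let $P$ be a trigonometric polynomial of degree at most $4q$. Bernstein's inequality states that $\|P'\|\le4q\|P\|$ in both $L^1$ and $L^2$. A shift by $\gamma$ or $2\gamma$ therefore changes $P$ by at most $C\eta\|P\|$.

Let $P^\sharp(\theta)$ be the maximum of $|P|$ within distance $1/q$ of $\theta$. It is bounded by $C$ times the average of $|P|+|P'|/q$ over that interval. For $|l|\le2q$, the point $lh$ lies within $2\gamma$ of $2\pi lp/q$. The latter points cover the multiples of $2\pi/q$ at most five times, so

$$
\sum_{|l|\le2q}P^\sharp(\theta+lh)\le Cq\,\overline{|P|}. \tag{A1}
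$$

Applying this to $P'$ gives, for $m$ running over any $q$ consecutive integers in the same range,

$$
\sum_mP(\theta+mh)=q\sum_j\hat P_{jq}\,e^{ijq\theta}+O\big(\eta q\,\overline{|P|}\big), \tag{A2}
$$

uniformly in $\theta$, where $\hat P_n$ are the Fourier coefficients.

Write $\Theta=q\theta$ modulo $2\pi$, with $|\Theta|\le\pi$. For a set $J$ of values of $\Theta$, let $J^+$ be its $4\pi\eta$-neighborhood. If $A=\sum_{|l|\le2q}A_l(\theta)X^l$, with each $A_l$ of degree at most $2q$, then

$$
\int_J|A\chi|^2\,d\mu\le Cq\sum_l\overline{|A_l|^2}\int_{J^+}|\chi|^2\,d\mu. \tag{A3}
$$

To see this, use $|A\chi|^2\le\big(\sum_l|A_l|^2\big)\sum_l|X^l\chi|^2$, then Eq. (9), and then Eq. (A1).

### 2. Determinants

Let $[i,j](\theta)$ be the solution of Eq. (8), as a function of $j$, with $[i,i]=0$ and $[i,i+1]=1$. It is antisymmetric in $i$ and $j$. For $j>i$, it is the determinant of $\lambda$ minus the Harper operator on the sites strictly between $i$ and $j$. It is therefore nonnegative, and has degree $j-i-1$. Adding $q$ to both indices shifts $\theta$ by $\gamma$.

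Every solution $u$ of Eq. (8) obeys the Wronskian identity

$$
[i,j]\,u_l=[l,j]\,u_i+[i,l]\,u_j. \tag{A4}
$$

Applied to the brackets themselves, this is the Ptolemy relation familiar from frieze patterns [20]. For $0\le l\le n$ it gives

$$
[0,l]\,[n,n+l]=[0,n]\,[l,n+l]-[l,n]\,[0,n+l]\le[0,n]\,[l,n+l]. \tag{A5}
$$

Take $n=q$ or $2q$. The two factors on the left differ by a shift of $\gamma$ or $2\gamma$, so their product has average at least $(1-C\eta)\overline{[0,l]^2}$. Summing the right side over $l$ using Eq. (A1), we obtain

$$
\sum_{l=0}^n\overline{[0,l]^2}\le Cq\,\big(\overline{[0,n]}\big)^2. \tag{A6}
$$

Define

$$
D=[0,q],\qquad E=[-q,q],\qquad \Lambda=\frac{\overline E}{\overline D},\qquad b=-\frac{\overline{E\cos q\theta}}{\overline D},\qquad \mathcal D=q\overline D.
$$

Clearly $|b|\le\Lambda$. Equation (A5) with $l=q$ and $n=2q$ reads $D(\theta)D(\theta+2\gamma)\le E(\theta+\gamma)E(\theta+2\gamma)$. Taking square roots and averaging gives $\Lambda\ge1-C\eta\ge1/2$.

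Let $D_m=D(\theta+mh)$ and $E_m=E(\theta+mh)$. From now on, sums over $m$ run over $-q<m\le0$. The polynomial $D$ has degree less than $q$, while $E$ is even and has degree less than $2q$. Equation (A2) therefore gives

$$
\sum_mD_m=\mathcal D\,[1+O(\eta)],\qquad\sum_mE_m=\mathcal D\,[\Lambda-2b\cos\Theta+O(\eta\Lambda)], \tag{A7}
$$

and the first of these also holds for $\sum_mD_{m-q}$.

### 3. The approximate relation

Three instances of Eq. (A4) are

$$
\begin{aligned}
E_mu_0&=[0,m+q]\,u_{m-q}+[m-q,0]\,u_{m+q},\\
D_mu_q&=[m,q]\,u_{m+q}-[m+q,q]\,u_m,\\
D_{m-q}u_{-q}&=[-q,m]\,u_{m-q}-[m-q,-q]\,u_m.
\end{aligned}
$$

Subtracting the last two from the first and summing over $m$ gives

$$
\sum_m\big(E_mu_0-D_mu_q-D_{m-q}u_{-q}\big)=\sum_{-2q<l\le q}Z_l\,u_l, \tag{A8}
$$

where

$$
Z_{m+q}=[m-q,0]-[m,q],\qquad Z_{m-q}=[0,m+q]-[-q,m],\qquad Z_m=[m+q,q]+[m-q,-q]\cdot\sigma .
$$

The sign $\sigma$ is fixed by the third identity. Equation (A4), with $(i,l,j)=(m-q,-q,m)$, gives that identity with the coefficient $[m-q,-q]$ of $u_m$ entering positively:

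$$
D_{m-q}u_{-q}=[-q,m]\,u_{m-q}+[m-q,-q]\,u_m .
$$

This is the form to be used in place of the third line above, and so $\sigma=-1$.

Each $Z_l$ is thus the difference between a bracket of length at most $2q$ and its shift by $\gamma$ or $2\gamma$. Bernstein's inequality and Eq. (A6) give

$$
\sum_l\overline{Z_l^2}\le C\eta^2q\,\overline E^{\,2}. \tag{A9}
$$

We use Eq. (A8) with two choices of $u$. Define

$$
K=2-X^q-X^{-q},\qquad V=2-Y^q-Y^{-q}=2-2\cos\Theta,\qquad d=2+2b-\Lambda.
$$

Taking $u_l=\phi_l=X^l\Omega$ and dividing by $\mathcal D$, Eqs. (A3), (A7), and (A9) yield

$$
\int_J\big|(K+bV-d)\Omega\big|^2\,d\mu\le C\eta^2\Lambda^2\,\mu(J^+). \tag{A10}
$$

Taking instead $u_l=[-q,l]$, we have $u_{-q}=0$, $u_0=D(\theta-\gamma)$, and $u_q=E$. Cauchy–Schwarz, with Eqs. (A6), (A7), and (A9), gives

$$
\overline{\big|E-(\Lambda-2b\cos\Theta)D\big|}\le C\eta\Lambda^2\,\overline D. \tag{A11}
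$$

The numbers $\Lambda$, $b$, and $d$ do not depend on $\omega$. In particular, Eq. (A10) also holds for the dual state.

## APPENDIX B: THE OSCILLATOR LIMIT

We now prove Eqs. (10) and (11), passing to subsequences where necessary.

### 1. Concentration at the band minimum

Adding Eq. (A10), in norm form, to its dual gives

$$
\big\|[(1+b)(K+V-4)+2\Lambda]\Omega\big\|\le C\eta\Lambda.
$$

Since $\|K+V-4\|\le4$, this forces $|1+b|\ge\Lambda/3$. Dividing by $1+b$, we find a number $\tau$ with

$$
\|(K+V-\tau)\Omega\|\le C\eta,\qquad\tau=\omega(K+V)+O(\eta). \tag{B1}
$$

We claim that $\tau=O(\eta)$. The reason is that a nonnegative vector $\chi$ cannot be an approximate eigenvector of $K$ with positive eigenvalue. Precisely, there is a constant $c_1>0$ such that

$$
\|(K-a)\chi\|\ge c_1a\|\chi\|,\qquad0\le a\le9. \tag{B2}
$$

For $a=2-2\cos k_0$ with $0<k_0\le\pi$, choose $j=\lceil2\pi/3k_0\rceil$. Then $\cos jk_0\le-1/2$ and $j^2\le18/a$. The operator $(X^{qj}+X^{-qj})/2$ is a Chebyshev polynomial in $1-K/2$, whose derivative with respect to $K$ is at most $j^2/2$ in magnitude. Its expectation in $\chi$ is nonnegative, so

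$$
0\le-\tfrac12\|\chi\|^2+\tfrac12j^2\,\|(K-a)\chi\|\,\|\chi\|.
$$

This proves Eq. (B2) for $a\le4$. Larger $a$ follow from $K\le4$.

Suppose that $\tau/\eta\to\infty$. Let $f\ge0$ be smooth and supported within $\delta$ of a point $v\in[0,1)$, and put $\chi=f(V/\tau)\Omega$. As a function of $\Theta$, $f(V/\tau)$ has first and second derivatives of order $\tau^{-1/2}$ and $\tau^{-1}$. Writing $f_\pm$ for its shifts by $\pm2\pi\eta$, we have

$$
-[K,f]\Omega=(f_+-f)(X^q-1)\Omega+(f_--f)(X^{-q}-1)\Omega+(f_++f_--2f)\Omega.
$$

Since $\|(X^q-1)\Omega\|^2=\omega(K)=O(\tau)$, this has norm $O(\eta)$. Equations (B1) and (B2) then give

$$
c_1\tau(1-v)\|\chi\|\le\|[K-\tau(1-v)]\chi\|\le O(\eta)+\tau\delta\|\chi\|.
$$

For small $\delta$, it follows that $\|\chi\|\to0$. The limiting distribution of $V/\tau$ thus has no weight below 1, and $\liminf\omega(V)/\tau\ge1$. By duality the same holds for $K$, contradicting $\omega(K+V)/\tau\to1$.

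Hence $\omega(K+V)=O(\eta)$, which is Eq. (10). In particular, the distributions of $\xi=\Theta/\epsilon$ are tight. Let $\nu$ be a limit point.

### 2. Bound on $\Lambda$

Taking the expectation value in Eq. (A10) gives $d=O(\eta\Lambda)$. Suppose that $\Lambda\to\infty$, so that $b/\Lambda\to1/2$.

Let $0\le f(\xi)\le1$ be Lipschitz, equal to 1 for $|\xi|\ge r$ and to 0 for $|\xi|\le r-\delta$. By Eq. (10),

$$
\langle f\Omega,K\Omega\rangle=\langle(X^q-1)f\Omega,(X^q-1)\Omega\rangle=O(\eta).
$$

Pairing Eq. (A10) with $f\Omega$ therefore gives

$$
b\int fV\,d\mu\le C\eta\Lambda\,\mu(|\xi|\ge r-2\delta)+O(\eta).
$$

Use $V\ge8\eta\xi^2/\pi$, divide by $\eta\Lambda$, take the limit, and then let $\delta\to0$. The result is

$$
r^2\,\nu(|\xi|>r)\le C\,\nu(|\xi|\ge r),
$$

with $C$ independent of $r$. Thus $\nu$ has compact support.

The operator $X^{qj}$ translates $\xi$ by $j\epsilon$, so $\omega(X^{qj})\to0$ when $j\epsilon\to y$ with $|y|$ large. But these limits form the characteristic function of the corresponding measure for the dual state, which also has compact support. That function is entire and equals 1 at the origin, so it cannot vanish on a half-line.

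We conclude that $\Lambda$, $b$, and $d/\eta$ are bounded.

### 3. Typical phases

The measure $\mu$ may be highly nonuniform, so we must convert averages over $\theta$ into estimates valid at $\mu$-typical points. Two instances of Eq. (A4) combine to give

$$
D\,u_mu_{m+q}-D_m\,u_0u_q=[m+q,q]\,u_0u_m-[m,0]\,u_{m+q}u_q.
$$

Set $u=\phi$, so that $u_0=1$, and sum over $m$. With $M=\sum_m\phi_m\phi_{m+q}$ and $A=\sum_m[m,0]X^m$,

$$
DM-\phi_q\sum_mD_m=\sum_m\big([m+q,q]-[m,0]\big)\phi_m+A(1-X^q)\Omega+(1-\phi_q)AX^q\Omega.
$$

By Eqs. (A3) and (A6), $\|A\|\le C\mathcal D$, and the first sum on the right has norm $O(\eta\mathcal D)$. Equations (10) and (A7) then show that $DM/\mathcal D\to1$ in $L^1(\mu)$. The set $\mathcal G$ on which $DM\ge\mathcal D/2$ therefore has $\mu(\mathcal G)\to1$.

For any $P$ of degree at most $4q$, Eqs. (9) and (A1) give

$$
\int_{\mathcal G}\frac{P^\sharp}{D}\,d\mu\le\frac1{\mathcal D}\int P^\sharp\sum_{-q<l\le q}\phi_l^2\,d\mu\le C\,\frac{\overline{|P|}}{\overline D}. \tag{B3}
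$$

### 4. The oscillator equation

Define the polynomial $P$ by

$$
E(\theta)-D(\theta)-D(\theta-\gamma)=(bV-d)D(\theta)+\eta P(\theta).
$$

By Eq. (A11) and the bound on $\Lambda$, we have $\overline{|P|}\le C\overline D$.

Let $\theta_j=\theta+j\gamma$ and $\Phi_j=\phi_{qj}(\theta)$. Equation (A4), applied at the sites $qj$ and $qj\pm q$, becomes

$$
\frac{\Phi_{j+1}-\Phi_j}{D(\theta_j)}-\frac{\Phi_j-\Phi_{j-1}}{D(\theta_{j-1})}
=\frac{[bV(\theta_j)-d]D(\theta_j)+\eta P(\theta_j)}{D(\theta_j)D(\theta_{j-1})}\,\Phi_j. \tag{B4}
$$

For bounded $j\epsilon$, one has $q|\theta_j-\theta|=|j|\epsilon^2\to0$. Apply Eq. (B3) to $P$, $P'/q$, and $D'/q$. It shows that $P(\theta)/D(\theta)$ is tight, and that

$$
\frac{D(\theta_j)}{D(\theta)}\to1,\qquad\frac{P(\theta_j)-P(\theta)}{D(\theta)}\to0
$$

in $\mu$-probability, uniformly over this range of $j$.

The initial data are $\Phi_0=1$ and $(\Phi_1-1)/\epsilon$, which is tight by Eq. (10). Choose a subsequence on which $b$ converges, together with the joint law of these tight variables and $\xi$. Multiplied by $D(\theta)/\epsilon^2$, Eq. (B4) is then a convergent difference scheme for

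$$
\Phi''(y)=\big[b(\xi+y)^2+d'\big]\Phi(y),\qquad\Phi(0)=1,\qquad\Phi\ge0,
$$

where $y=j\epsilon$ and $d'$ is random but independent of $y$.

By Eq. (9), for any $r$ and $r'$,

$$
\int_{|\xi|\le r}\epsilon\sum_{|j\epsilon|\le r'}\Phi_j^2\,d\mu=\epsilon\sum_{|j\epsilon|\le r'}\mu\big(|\xi-j\epsilon|\le r\big)\le2r+\epsilon.
$$

Fatou's lemma shows that $\Phi$ is almost surely square integrable. A nonnegative, square-integrable solution exists only if $b>0$, and it is then the oscillator ground state:

$$
\Phi(y)=\exp\Big\{-\tfrac12\sqrt b\,\big[(\xi+y)^2-\xi^2\big]\Big\}.
$$

Equation (9) and Fatou's lemma also give $\int f(\xi+y)\Phi(y)^2\,d\nu\le\int f\,d\nu$, for every $y$ and every continuous $f\ge0$ of compact support. Thus the measure $e^{\sqrt b\,\xi^2}d\nu$ dominates all its translates, and so is translation invariant. Hence $d\nu\propto e^{-\sqrt b\,\xi^2}d\xi$.

Since $\int\Phi_j^2\,d\mu=1$, the variables $\Phi_j$ are uniformly integrable, and we obtain

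$$
\omega(X^{qj})\to\int\Phi(y)\,d\nu=e^{-\sqrt b\,y^2/4},\qquad
\omega(Y^{qj})\to\int e^{iy\xi}\,d\nu=e^{-y^2/(4\sqrt b)}.
$$

The dual state obeys the same formulas with the same $b$, but with $X$ and $Y$ exchanged. Therefore $b=1$. Every subsequence has a further subsequence with this limit, which proves Eq. (11).
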